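\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Universality of Ising Spin Glasses on a lattice of critical cells in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of Ising spin glasses in dimension five have been read as showing that each interaction distribution defines its own universality class. The question is examined analytically on a five-dimensional lattice whose sites are weakly coupled cells of $M$ spins, at a fixed mean coordination number. It is proved that as $M$ grows the critical overlap field converges to one non-Gaussian law. This law is the same for bimodal, uniform, Gaussian and Laplacian interactions, and for every other symmetric distribution with an exponential moment. It solves the equations of motion of the zero-replica cubic lattice field theory, at a coupling which need not be small. The error is at most a negative power of $M$ for all lattice sizes up to a power of $M$. The susceptibility, the correlation length, the Binder cumulant and any exponent derived from them are thus distribution independent in the limit. The model with one spin per site is not covered.
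\end{abstract}

\maketitle

\section{Introduction}

Renormalization group theory predicts that the critical behavior of an Ising Spin Glass (ISG) is governed by a cubic field theory for the overlaps between replicas \cite{HLC}. The interaction distribution does not appear in that theory. However, its derivation uses a formal limit of zero replicas, and it discards the overlaps among four or more replicas, which are the fields that carry the shape of the distribution.

Lundow and Campbell \cite{LC} challenged the prediction in dimension five. From simulations at sizes $L\le10$ they estimated a susceptibility exponent $\gamma$ ranging from $1.73(2)$ for bimodal interactions to $1.49(2)$ for Laplacian interactions, with critical Binder cumulants $0.34(1)$ and $0.265(5)$. They concluded that the four distributions studied belong to different universality classes.

Here we treat a family of finite-range 5D ISGs in which the comparison can be made by proof, and we reach the opposite conclusion. Each site of the hypercubic lattice carries $M$ spins. Each spin has on average a fixed number of bonds, for instance ten, and a fraction of order $M^{-1/3}$ of them lead to neighboring sites. The couplings are comparable to the temperature, so the models remain microscopically different however large $M$ is. We show that their critical overlap fields nevertheless have a common limit. The limit is a nonperturbative construction of the cubic theory on the lattice, obtained without the replica trick.

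We do not prove universality for the one-spin-per-site model of Ref.~\cite{LC}, and we do not prove that a transition or critical exponents exist. The equality between models is exact when $M\to\infty$ is taken first, and holds up to $O(M^{-c})$ for $L\le M^{c}$. For the exponents of the infinite lattice at fixed $M$ we obtain agreement up to $O(M^{-c})$ under an explicit scaling hypothesis.

\section{Historical note}

High temperature series \cite{DCA}, simulations in dimensions three and four \cite{MC}, and numerical work on hierarchical lattices \cite{MK} have all been interpreted in favor of universality. In dimension five, recent bimodal simulations up to $L=14$ give $\nu=0.729(11)$ and $\eta=-0.208(4)$ \cite{AJ}, close to the Gaussian estimates of Ref.~\cite{LC}. The cubic theory has now been renormalized to five loops \cite{five}, but such calculations take the theory as their starting point.

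The closest rigorous results concern the Sherrington-Kirkpatrick (SK) model. Talagrand studied its overlap near criticality by the cavity method \cite{Tal}. Du and Huang identified the limiting overlap law at the critical point by random matrix theory, and noted that their comparison does not reach the low temperature side of the critical window \cite{DH}. Pei transferred that law to bounded symmetric couplings \cite{Pei}, and Cheng \textit{et al.} proved universality of the critical free energy fluctuations \cite{CLSX}. These models have no spatial structure, and each coupling tends to zero with the system size. None of these results is used below.

Several of our ingredients are classical. Simon and Griffiths built lattice $\phi^4$ theory from critical mean field blocks \cite{SG}, and we construct a spin glass analogue. Our cells are Viana-Bray models \cite{VB}, whose multi-overlaps at high temperature were analyzed by Guerra and Toninelli \cite{GT}. The geometry resembles the $M$-layer construction \cite{Mlayer}, in which, however, the cubic coupling vanishes as $M\to\infty$. We use cavity interpolation and the combination of second moments with concentration \cite{Tal}, and the replica derivative of Aizenman and Contucci \cite{AC}. The cancellation in Section~\ref{sec:models} is a finite-connectivity relative of the one, due to Y.-T.~Chen, used in Ref.~\cite{Pei}.

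\section{Models and observables}

The lattice is $(\mathbb Z/L\mathbb Z)^5$ with $L\ge3$, volume $V=L^5$ and Laplacian $\Delta$ (so $\Delta_{xx}=-10$). Each site $x$ is a cell of $M$ Ising spins. For fixed $\kappa>0$ put
\[
\rho=M^{-1/3},\qquad P=I+\kappa\rho\Delta .
\]
Each pair of distinct spins $i\in x$, $j\in y$ is joined by an independent Poisson number of bonds, of mean $zP_{xy}/M$. Each bond has an independent interaction $J$ with distribution $\mu$, and
\[
\mathcal H=-\sum_{\rm bonds}J\sigma_i\sigma_j .
\]
The mean coordination number is $z+O(1/M)$. We call $(\mu,z)$ admissible if $\mu$ is symmetric, $\E e^{a|J|}<\infty$ for some $a>0$, and $z\,\mu(J\ne0)>1$. The four distributions of Ref.~\cite{LC} are admissible with $z=10$. The thermal scaling variable $s$ is defined by
\begin{equation}
z\,\E\tanh^2(\beta J)=1+s\rho . \label{s}
\end{equation}

We write $\av{\cdot}$ for the thermal average over independent replicas $\sigma^1,\sigma^2,\dots$, and $\E$ for the disorder average. For a set $S$ of replicas let
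\[
\sigma_i^S=\prod_{a\in S}\sigma_i^a,\qquad q_S(x)=\frac1M\sum_{i\in x}\sigma_i^S,\qquad Q_{ab}(x)=q_{ab}(x)/\rho .
\]
When it multiplies a function of $n$ replicas, we use the abbreviation
\[
(Q*Q')_{12}=\sum_{c=3}^{n}Q_{1c}Q'_{2c}-nQ_{1,n+1}Q'_{2,n+1}.
\]
An observable of degree $p$ is a function $F$ of the $Q_{ab}(x)$, $a<b\le n$, with $|F(0)|\le1$ and
\[
|F(Q)-F(Q')|\le(1+|Q|+|Q'|)^p\,|Q-Q'| ,
\]
where $|Q|$ is the sum of the absolute values of the entries.

\begin{theorem}
For each $s,\kappa,L$ there is a probability law $\Phi=\Phi_{s,\kappa,L}$ for the array $(Q_{ab}(x))$, independent of $\mu$ and $z$, with the following properties.

(a) For every admissible $(\mu,z)$ and all $K,n,p$ there are $C,c>0$ such that
\begin{equation}
\bigl|\E\av F-\Phi(F)\bigr|\le C L^{C}M^{-c} \label{main}
\end{equation}
for all observables $F$ of degree $p$ in $n$ replicas, all $|s|,\kappa\le K$, all $L$ and all $M\ge C$.

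(b) Every moment of $Q_{12}(x)$ under $\Phi$ is bounded uniformly in $L$. For every polynomial $G$ in the overlaps of $n\ge2$ replicas,
\begin{equation}
\Phi\Bigl(\frac{\partial G}{\partial Q_{12}(x)}+G\,\bigl[(s+\kappa\Delta)Q_{12}+(Q*Q)_{12}\bigr](x)\Bigr)=0 . \label{SD}
\end{equation}
\end{theorem}

Equations \eqref{SD} are the equations of motion, at zero replicas, of the weight
\[
\exp\sum_x\Bigl[\tfrac12\sum_{a<b}Q_{ab}(s+\kappa\Delta)Q_{ab}+\sum_{a<b<c}Q_{ab}Q_{bc}Q_{ca}\Bigr].
\]
With the gradient term normalized, the cubic coupling is $\kappa^{-3/2}$. The usual Ginzburg estimate, which is not used in any proof, then puts the onset of non-classical behavior at $L\sim\kappa^3$, independently of $M$.

Sections \ref{sec:bond} to \ref{sec:limit} prove the theorem. We first find the sizes of the overlaps, then remove the dependence on $\mu$, and finally let $M$ grow.

\section{Bond addition analysis}\label{sec:bond}

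We need a class of models closed under interpolation. Fix $K\ge1$. A \emph{system} has $M$ or $M+1$ spins in each cell, with overlaps still normalized by $M$. It is specified by even measures $\pi_{xy}=\pi_{yx}$ on $(-1,1)$ with total masses
\[
w_{xy}=\delta_{xy}+\rho A_{xy},\qquad \sum_y|A_{xy}|\le K .
\]
Each pair $i\in x$, $j\in y$ receives a Poisson process of bonds $\theta\ne0$ with intensity $M^{-1}\theta^{-2}\pi_{xy}(d\theta)$. A bond multiplies the Boltzmann weight by $1+\theta\sigma_i\sigma_j$. The pair also receives a centered Gaussian coupling of variance $\pi_{xy}(\{0\})/M$, with $\beta$ absorbed. We require
\begin{equation}
\int_{\theta\ne0}e^{|\artanh\theta|/K}\,\theta^{-2}\pi_{xy}(d\theta)\le Kw_{xy}. \label{tail}
\end{equation}
For large enough $K$ our models are systems, with $\theta=\tanh\beta J$ and $A=s+(1+s\rho)\kappa\Delta$. A system with $\pi_{xy}=w_{xy}\delta_0$ will be called \emph{dense}.

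Until the end of Section~\ref{sec:limit}, $M$ is large and $V\le M^{1/100}$. The constants in $O(\cdot)$ and $\lesssim$ may depend on $K$, the number of replicas and the order of a moment, but not otherwise on the system. Put $\|G\|_k=(\E\av{|G|^k})^{1/k}$. For even $k$,
\[
\E\av{q_S(x)^k}=M^{-k}\sum_{i_1,\dots,i_k\in x}\E\av{\sigma_{i_1}\cdots\sigma_{i_k}}^{|S|},
\]
and so for even $|S|\ge4$
\begin{equation}
\|q_S(x)\|_k\le\|q_{1234}(x)\|_k\le\|q_{12}(x)\|_k . \label{mono}
\end{equation}

Let $G$ depend on $n$ replicas. For a given pair put $b^a=\sigma_i^a\sigma_j^a$ and $m=\av{\sigma_i\sigma_j}$. Adding a bond $\pm\theta$ of random sign changes $\av G$ on average by
\begin{equation}
D_\theta G=\frac12\sum_\pm\frac{\av{G\prod_{a\le n}(1\pm\theta b^a)}}{(1\pm\theta m)^n}-\av G . \label{D}
\end{equation}
If the measure of this pair varies at rate $\dot\pi$, then $\E\av G$ varies at rate $M^{-1}\int\theta^{-2}\E D_\theta G\,\dot\pi(d\theta)$. At $\theta=0$ the integrand is defined by continuity, and the formula is then Gaussian integration by parts. The inequality of arithmetic and geometric means, applied to the two signs, gives
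\begin{equation}
D_\theta G\ge\bigl[(1-\theta^2)^{n/2}-1\bigr]\av G\ge-n\theta^2\av G\qquad(G\ge0). \label{pos}
\end{equation}
Expanding the denominator in \eqref{D} to third order gives
\begin{equation}
D_\theta G=\sum_Sc_S\,\theta^{|S|}\av{Gb^S}+O\bigl((1-|\theta|)^{-n-4}\theta^4m^4\av{|G|}\bigr). \label{exp}
\end{equation}
Here $S$ runs over the nonempty sets of even size of the form $B\cup\{n+1,\dots,n+r\}$, with $B\subset\{1,\dots,n\}$ and $r\le3$, and $c_S=\binom{-n}{r}$.

We write $\sum^*$ for a sum over pairs or triples of this form, with the weights $c_S$. By replica symmetry, an ordinary sum over subsets of $n'$ replicas reduces to the same form with weights $\binom{n'-n}{r}$. These are polynomials in $n'$. Hence algebraic identities between ordinary sums also hold for $\sum^*$, with $n'=0$. For example $\sum^*_{a<b}1=0$. When each $\pi_{xy}$ varies at rate $\rho\dot A_{xy}\delta_0$, summing \eqref{exp} over pairs of spins gives exactly
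\begin{equation}
\frac{d}{dt}\E\av G=\frac12\sum_{x,y}\dot A_{xy}\,\E\Bigl\langle G\sum\nolimits^*_{a<b}Q_{ab}(x)Q_{ab}(y)\Bigr\rangle . \label{AC}
\end{equation}

We also use Bernstein's martingale bound. Let $\Xi$ be a function of independent variables $\omega_e$ which changes by at most $W_e(\omega_e)+W_e(\omega'_e)$ when $\omega_e$ is replaced by $\omega_e'$. Its martingale differences are bounded by $\widetilde W_e=W_e+\E W_e$, so
\begin{equation}
\ln\E e^{t(\Xi-\E\Xi)}\le t^2\sum_e\E\bigl[\widetilde W_e^2e^{|t|\widetilde W_e}\bigr]. \label{bern}
\end{equation}

\begin{lemma}\label{crude}
Let $\delta=M^{-1/30}$. For every $k$, $\ \|q_{12}(x)\|_{2k}^2\lesssim\delta\|q_{12}(x)\|_k+1/M$.
\end{lemma}

\begin{proof}
It suffices to show that $\E\av{\mathbf 1(|q_{12}(x)|>\delta)}$ is smaller than any power of $1/M$. Normalize the partition function $Z$ so that $\E Z=1$. The disorder average of the product of two normalized Boltzmann weights is at most $\exp[\frac M2\sum w_{xy}q_{12}(x)q_{12}(y)]$. A mean of $N$ fair signs equals $u$ with probability at most $e^{-N(u^2/2+u^4/12)}$. Summing over the at most $(M+2)^V$ values of the overlap field gives
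\[
\E Z^2\le e^{CVM\rho},\qquad \E\bigl[Z^2\av{\mathbf 1(|q_{12}(x)|>\delta)}\bigr]\le e^{CVM\rho-M\delta^4/13}.
\]
Apply \eqref{bern} to $\ln Z$, with $W_e$ twice the total absolute coupling on the pair $e$. By \eqref{tail}, a deviation $r\le VM$ from the mean has probability at most $2e^{-cr^2/(VM)}$. The Paley-Zygmund inequality gives $Z\ge1/2$ with probability at least $e^{-CVM\rho}/4$. Together these show that $\ln Z\ge-C'VM\rho^{1/2}$ outside an event of probability $2e^{-VM\rho}$. Since $V\rho^{1/2}\le M^{-c}\delta^4$, the claim follows.
\end{proof}

\section{Cavity equations}

The factor $(1-|\theta|)^{-n-4}$ in \eqref{exp} need not be integrable for Laplacian interactions. We therefore never expand in the strong bonds, and use their clusters as cavities.

Fix $n$ and $k$. A bond is \emph{heavy} if $|\theta|>\theta_0$, where $\theta_0<1$ will be chosen in terms of $K,n,k$. All other couplings, including the Gaussian ones, are \emph{light}. Let $T(u)$ be the cluster of the spin $u$ in the graph of heavy bonds. Fix a cell $x$, and for even $j$ put
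\[
\lambda_j=\int\theta^{j-2}d\pi_{xx},\qquad \zeta_j=\int_{|\theta|>\theta_0}\theta^{j-2}d\pi_{xx},\qquad \Gamma_j=\frac{\lambda_j-\zeta_j}{1-\zeta_j}.
\]
For $\theta_0$ near $1$, \eqref{tail} makes $\zeta_j\le\zeta_2$ small. Then $\Gamma_2=1+O(\rho)$, whereas for $j\ge4$ the number $\Gamma_j\le\theta_0^2\Gamma_2$ is bounded away from $1$.

Errors will be expressed through
\[
X(y)=\rho+\sum_{|S|\ge2}|q_S(y)|,\qquad Y(y)=\rho+\sum_{|S|\ge4}|q_S(y)|,
\]
with sums over even subsets of the first $n+12$ replicas. An omitted argument means $x$. The letter $R$ denotes a sum $\sum_yp_yX(y)$ with nonrandom $p_y\ge0$ and $\sum_y p_y=O(1)$.

\begin{lemma}\label{cavity}
Let $f$ be a bounded function of the overlaps $q_S(y)$ of $n$ replicas. Let $f^u$ be its value when the spins of $T(u)$ are omitted from all overlaps. Suppose that $|f-f^u|\le|T(u)|^Cf'$ for all $u\in x$, with $f'$ bounded. Then for $S\subset\{1,\dots,n\}$ of even size $j\ge4$,
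\begin{equation}
(1-\Gamma_j)\E\av{fq_S}=\frac1M\sum_{u\in x}\E\av{(f-f^u)\sigma_u^S}+O\bigl(\E\av{|f|(X^2+\rho R)+f'X}+M^{-k}\bigr). \label{multi}
\end{equation}
Moreover
\begin{equation}
\E\av{f\,(q*q)_{12}}=O\bigl(\E\av{|f|(X^3+XY+\rho R)+f'}+M^{-k}\bigr). \label{pair}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Heavy clusters.} Put $C_0=2n+30$. By \eqref{tail}, $T=T(u)$ is dominated by a Poisson branching process whose mean offspring number tends to zero as $\theta_0\to1$. We can thus arrange $\E e^{C_1|T|}=O(1)$ with $C_1$ as large as we wish.

Let $\av\cdot_T$ be the thermal average in the isolated cluster, with its heavy bonds only, and let $\Theta_{uv}=\av{\sigma_u\sigma_v}_T$. In the branching exploration each spin has heavy bonds leaving its cell at rate $O(\rho)$, and two given endpoints coincide with probability $O(1/M)$. These events have total probability $O(\rho)$, even with the weight $|T|e^{C_0|T|}$. In their absence $T$ is a Poisson tree inside $x$, on which $\Theta_{uv}$ is the product of the $\theta$'s along the path. Summing over generations,
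\begin{equation}
\E\Bigl[\mathbf 1(T\subset x)\sum_{v\in T}\Theta_{uv}^{\,j}\Bigr]=\frac1{1-\zeta_j}+O(\rho). \label{tree}
\end{equation}

Next let $Z_u$ be a function of the rooted cluster with $|Z_u|\le e^{C_0|T(u)|}$. We claim that
\begin{equation}
\Bigl|\frac1M\sum_{u\in x}(Z_u-\E Z_u)\Bigr|\le\rho/V\quad\text{with probability }1-O(M^{-k-1}). \label{conc}
\end{equation}
Set $Z_u$ to zero when $|T(u)|>r=(\ln M)/(100C_0)$. For large $C_1$ this has a negligible effect on both the probability and the mean. Altering one pair now changes $\sum_uZ_u$ by at most $4re^{C_0r}\le M^{1/50}$. Apply \eqref{bern} with $t=\pm M^{-0.55}$ and $W_e=M^{1/50}\mathbf 1(e\text{ has a heavy bond})$. Its right side is $O(1)$, while $|t|M\rho/V\ge M^{1/10}$. This proves \eqref{conc}.

\emph{One cluster.} Condition on all heavy bonds and fix $T=T(u)$. Let $\E_t$ be the average over the light couplings, with the measures of all pairs touching $T$ multiplied by $t\in[0,1]$. At $t=0$ the cluster is decoupled. For $v\in T$ define
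\[
\varphi_S(v)=\frac1M\sum_{i\notin T}\sigma_i^S\int_{|\theta|\le\theta_0}\theta^{|S|-2}\,d\pi_{x(v)x(i)},
\]
where $x(i)$ is the cell of $i$. Define $X_T$ and $Y_T$ like $X$ and $Y$, with $\sum_{v\in T}|\varphi_S(v)|$ in place of $|q_S|$. By \eqref{exp},
\begin{equation}
\frac d{dt}\E_t\av G=\sum_{v,S}c_S\E_t\av{G\sigma_v^S\varphi_S(v)}
+O\Bigl(\sum_v\E_t\av{|G|\sigma_v^{S_*}\varphi_{S_*}(v)}+\frac{|T|^2}M\E_t\av{|G|}\Bigr). \label{gen}
\end{equation}
Here $S_*$ consists of four unused replicas, which represent $m^4$. The last term accounts for pairs inside $T$.

By \eqref{pos}, $\E_t\av G\le e^{2(n+12)|T|}\E_1\av G$ for every $G\ge0$ on $n+12$ replicas. Write $O_T(G)$ for an error bounded by $C|T|^C\sup_t\E_t\av G$. Such an error is $\lesssim e^{C_0|T|}\E_1\av G$, and remains so after multiplication by a fixed power of $|T|$.

Let $G$ be independent of the spins of $T$, and let $\psi$ be a product of those spins. Integrating \eqref{gen} gives
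\begin{equation}
\E_t\av{G\psi}=\av\psi_T\,\E_0\av G+O_T(|G|X_T). \label{A}
\end{equation}
Insert this into \eqref{gen}, including the first error term, for which $\av{\sigma_v^{S_*}}_T=0$. Since $1/M\le X_T^3$,
\begin{equation}
\E_t\av{G\psi}=\av\psi_T\,\E_0\av G+t\sum_{v,S}c_S\av{\psi\sigma_v^S}_T\,\E_0\av{G\varphi_S(v)}+O_T(|G|X_T^2). \label{B}
\end{equation}
An average $\av\cdot_T$ vanishes unless each replica occurs an even number of times. Thus $\psi=1$ gives $\E_0\av G=\E_1\av G+O_T(|G|X_T^2)$, and $\psi=\sigma_u^S$ gives
\begin{equation}
\E_1\av{G\sigma_u^S}=\sum_v\Theta_{uv}^{|S|}\,\E_1\av{G\varphi_S(v)}+O_T(|G|X_T^2). \label{C}
\end{equation}

For $\psi=\sigma_u^1\sigma_u^2$ we go one order further. By \eqref{A}, the terms of \eqref{gen} with $|S|\ge4$ and the $S_*$ term are $O_T(|G|X_TY_T)$. To the terms with $|S|=2$ we apply \eqref{B}, which introduces a second set $S'$. Sets with $|S'|\ge4$ again give $O_T(|G|X_TY_T)$. The remaining nonzero terms have $\{S,S'\}=\{\{1,c\},\{2,c\}\}$, with weight $1$ for $3\le c\le n$ and $-n$ for $c=n+1$. The two orders cancel the factor $\int_0^1t\,dt$. Hence
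\begin{multline}
\E_1\av{G\sigma_u^1\sigma_u^2}=\sum_v\Theta_{uv}^2\,\E_1\av{G\varphi_{12}(v)}
+\sum_{v,v'}\Theta_{uv}\Theta_{vv'}\Theta_{v'u}\,\E_1\av{G\,(\varphi(v)*\varphi(v'))_{12}}\\
+O_T\bigl(|G|(X_T^3+X_TY_T)\bigr). \label{Dd}
\end{multline}

\emph{Summation.} Take $G=f^u$ and apply $M^{-1}\sum_{u\in x}$. The left sides of \eqref{C} and \eqref{Dd} become
\[
\E_1\av{fq_S}-M^{-1}\sum_u\E_1\av{(f-f^u)\sigma_u^S},
\]
with $S=\{1,2\}$ in the second case. By \eqref{conc}, the $V+O(1)$ cluster averages which occur can be replaced by their means, with error $\rho/V$. The exceptional heavy configurations cost $O(M^{-k})$, because all terms of \eqref{multi} and \eqref{pair} are bounded.

For $T\not\subset x$ we use only \eqref{A}, together with $X_T\lesssim|T|^2\sum_{y\cap T\ne\emptyset}X(y)$. These clusters have total weight $O(\rho)$, so they contribute $O(\E\av{(|f|+f')\rho R})$. For $T\subset x$ we have
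\[
X_T\lesssim|T|^2X,\qquad Y_T\lesssim|T|^2Y,\qquad \varphi_S(v)=(\lambda_{|S|}-\zeta_{|S|})q_S+O(\rho R+|T|/M).
\]
By \eqref{tree}, the linear term is therefore $\Gamma_{|S|}\E\av{fq_S}$, up to the stated errors. This proves \eqref{multi}.

For $S=\{1,2\}$ the linear term cancels $\E\av{fq_{12}}$ on the left, because $|\Gamma_2-1|X\lesssim XY$. The coefficient of $\E\av{f(q*q)_{12}}$ is
\[
(\lambda_2-\zeta_2)^2\,\E[\mathbf 1(T\subset x)(\Theta^3)_{uu}]+O(\rho).
\]
The matrix $\Theta$ is positive semidefinite with unit diagonal, so $(\Theta^3)_{uu}\ge1$. The coefficient is thus bounded away from zero, and \eqref{pair} follows.
\end{proof}

\section{Overlap scaling}

We now find the sizes of the overlaps throughout the critical window. The idea is that a moment which was too large would become infinite after a slight further cooling of one cell.

\begin{lemma}\label{moments}
For every $k$ and every system, $\|q_{12}(x)\|_k\lesssim\rho$. For even $|S|\ge4$, $\|q_S(x)\|_k\lesssim M^{-1/2}$.
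\end{lemma}

\begin{proof}
Let $k\ge4$ be even and put $a=\rho+\|q_{12}\|_k$. By \eqref{mono} and Lemma~\ref{crude}, $\|X\|_k\lesssim a$ and $\|X^2\|_k\lesssim\delta a$. Use \eqref{multi} with $f=q_{1234}^{k-1}$ and $f'=CM^{-1}(|q_{1234}|+1/M)^{k-2}$. H\"older's inequality gives
\begin{equation}
\|q_{1234}\|_k\lesssim M^{-1/2}+\|X^2\|_k+\rho\|R\|_k . \label{four}
\end{equation}
Since $R$ is bounded, $\|Y\|_k\lesssim\rho+\delta a$.

Now apply \eqref{pair} three times, relabeling replicas. For the pair $(1,2)$ take $f=q_{12}|q_{12}|^{k-3}$. For $(1,3)$ take $f=|q_{12}|^{k-3}q_{13}$. For $(2,3)$ take $f=q_{12}^{k-3}q_{13}$. In each case $f'=CX^{k-3}/M$. We obtain
\begin{align*}
-2\,\E\av{q_{12}|q_{12}|^{k-3}q_{13}q_{23}}&=O(\mathcal E),\\
\E\av{q_{12}|q_{12}|^{k-3}q_{13}q_{23}}-3\,\E\av{|q_{12}|^{k-3}q_{13}q_{34}q_{41}}&=O(\mathcal E),\\
\E\av{q_{12}^{k-2}q_{13}^2}-3\,\E\av{q_{12}^{k-3}q_{13}q_{34}q_{42}}&=O(\mathcal E).
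\end{align*}
Let $\Omega$ be any upper bound on $\max_y\|Q_{12}(y)\|_{k-2}$. Since $k/2\le k-2$, we have $\|R\|_{k/2}\lesssim\rho(1+\Omega)$. By H\"older's inequality we may therefore take
\[
\mathcal E=\delta a^k+\rho a^{k-1}+\rho^2(1+\Omega)a^{k-2}.
\]

The thermal average of $q_{13}q_{34}q_{42}$ over replicas $3$ and $4$ is a bilinear form $\mathcal B(\sigma^1,\sigma^2)$. Its matrix is proportional to the square of $(\av{\sigma_i\sigma_j})_{i,j\in x}$, so
\[
2|\mathcal B(\sigma^1,\sigma^2)|\le\mathcal B(\sigma^1,\sigma^1)+\mathcal B(\sigma^2,\sigma^2).
\]
The last average in the third equation is thus bounded in absolute value by the last average in the second. The three equations and Young's inequality now give
\[
\E\av{q_{12}^{k-2}q_{13}^2}\le C\mathcal E\le\tfrac18\E\av{q_{12}^k}+C'\rho^k(1+\Omega)^{k/2}.
\]
Add $t\rho\delta_0$ to $\pi_{xx}$, and put $U(t)=\|Q_{12}(x)\|_{k-2}$. By \eqref{AC},
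\begin{equation}
\frac{d}{dt}U^{k-2}=\tfrac12\E\av{Q_{12}^{k-2}(Q_{12}^2-4Q_{13}^2+3Q_{34}^2)}\ge\tfrac14U^k-C(1+\Omega)^{k/2}. \label{blow}
\end{equation}

For $0\le r\le1$ consider all systems obtained from the given one by adding $t_y\rho\delta_0$ to each $\pi_{yy}$, with $0\le t_y\le r$. They lie in our class with $K+1$ in place of $K$. Let $\Omega(r)$ be the supremum of $\max_y\|Q_{12}(y)\|_{k-2}$ over them.

Start from one of these systems and increase $t_x$ by $\ell\le1-r$. Suppose that initially $U^2\ge C''(1+\Omega(r+\ell))$, with $C''$ large. Then by \eqref{blow} $U$ increases throughout, with $(U^{k-2})'\ge U^k/8$ and hence $(U^{-2})'\le-1/(4k)$. As $U^{-2}$ stays positive, the initial value satisfies $U^2\le4k/\ell$. In either case we have a bound on the initial value, and so
\[
\Omega(r)^2\le C\bigl[\Omega(r+\ell)+1/\ell\bigr].
\]
The number $H=\sup_{j\ge0}2^{-j}\Omega(1-2^{-j})$ is finite, since $\Omega\le2/\rho$. The last inequality gives $H^2\le C(2H+2)$. Thus $\Omega(0)\le H=O(1)$. As $k$ is arbitrary, this is the first claim. The second follows from \eqref{four} and \eqref{mono}.
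\end{proof}

\section{The 5D bimodal, uniform, Gaussian and Laplacian ISG models}\label{sec:models}

The four distributions can now be treated together with all other admissible ones. In this section $F$ is a function of the $Q_{ab}(y)$ which is bounded by $1$, as are its first partial derivatives.

\begin{lemma}\label{decouple}
For any set $S$ of replicas of even size $j\ge4$,
\begin{equation}
M\,\E\av{Fq_S(x)^2}=\frac{\E\av F}{1-\lambda_j}+O(M^{-1/6}). \label{dec}
\end{equation}
\end{lemma}

\begin{proof}
Enlarge $n$ to cover $S$, and use \eqref{multi} with $f=Fq_S$. Omitting a spin changes $F$ by $O(\rho^2)$, so
\[
f-f^u=\frac{F^u}M\sum_{v\in T(u)\cap x}\sigma_v^S+O(|T(u)|\rho^2|q_S|).
\]
We can take $f'=C(\rho^2|q_S|+1/M)$. By Lemma~\ref{moments} all errors are $O(\rho^2M^{-1/2})=O(M^{-7/6})$. By \eqref{A}, \eqref{tree} and \eqref{conc}, the first term on the right of \eqref{multi} equals $\E\av F/[M(1-\zeta_j)]$ to the same accuracy. Finally $(1-\Gamma_j)(1-\zeta_j)=1-\lambda_j$.
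\end{proof}

The constant in \eqref{dec} does depend on the distribution. In our models $\lambda_4\to z\,\E\tanh^4(\beta_0J)$, where $\beta_0$ solves \eqref{s} at $s=0$. This limit is $1/z$ for bimodal interactions, and by Jensen's inequality it is strictly larger for the other three. However, the leading term of \eqref{dec} is the same whichever replicas make up $S$. This is what removes the distribution from the pair overlaps.

\begin{lemma}\label{compare}
The values of $\E\av F$ in a system and in the dense system with the same $w$ differ by $O(VM^{-c})$.
\end{lemma}

\begin{proof}
Interpolate through the systems $(1-t)\pi_{xy}+tw_{xy}\delta_0$. Let $\mathcal R_{xy}(\theta)$ be $M^{-2}\sum_{i\in x,j\in y}\E D_\theta F$ minus its Taylor term of order $\theta^2$. Terms with $i=j$ vanish and may be included. Then
\begin{equation}
\frac d{dt}\E\av F=-\frac M2\sum_{x,y}\int_{\theta\ne0}\mathcal R_{xy}(\theta)\,\theta^{-2}\pi_{xy}(d\theta). \label{interp}
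\end{equation}

For bounded $F$ the remainder in \eqref{exp} is $O(m^4)$ uniformly in $\theta$. For $|m|\le1/2$ this is Taylor's theorem, and for $|m|>1/2$ all terms are bounded. The sum over $i,j$ turns $b^S$ into $q_S(x)q_S(y)$. So Lemma~\ref{moments} gives
\begin{equation}
|\mathcal R_{xy}(\theta)|\lesssim1/M . \label{R1}
\end{equation}
By \eqref{tail}, the terms $x\ne y$ contribute $O(V\rho)$ to \eqref{interp}.

For $x=y$ we need a cancellation. For $B\subset\{1,\dots,n\}$ put $G_B=\av{Fb^B}-\av Fm^{|B|}$. Then $D_\theta F$ is the even part in $\theta$ of
\[
(1+\theta m)^{-n}\sum_B\theta^{|B|}G_B .
\]
Expand the prefactor to third order, and let a bar denote $M^{-2}\sum_{i,j\in x}\E$. Each explicit term of $\mathcal R_{xx}$ is a bounded multiple of some $\overline{m^rG_B}$, with $|B|+r$ even and at least $4$. This average equals $\E\av{F(q_S^2-q_{S'}^2)}$ with $|S|=|S'|=|B|+r$. By Lemma~\ref{decouple} it is $O(M^{-7/6})$.

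The remainder is bounded by a multiple of $(1-|\theta|)^{-n-4}\sum_B\overline{m^4|G_B|}$. Let $\widetilde F$ be a copy of $F$ on fresh replicas. Then $\overline{m^4G_B^2}$ is a combination, with coefficients $1,-2,1$, of averages $\E\av{F\widetilde Fq_S^2}$ with $|S|=2|B|+4$. It too is $O(M^{-7/6})$. Since $\overline{m^4}=O(1/M)$, the Cauchy-Schwarz inequality gives $\overline{m^4|G_B|}=O(M^{-13/12})$. Together with \eqref{R1},
\[
M|\mathcal R_{xx}(\theta)|\lesssim\min\bigl\{1,\;M^{-1/12}e^{2(n+4)|\artanh\theta|}\bigr\}\le M^{-c}e^{|\artanh\theta|/K},
\]
where $c=1/[24K(n+4)]$. Insert this in \eqref{interp}, use \eqref{tail}, and integrate over $t$.
\end{proof}

\section{The large cell limit}\label{sec:limit}

It remains to show that the dense systems converge. Fix $A$. Let $F$ and its first and second partial derivatives be bounded by $1$, and let $e_M=\E\av F$ in the dense system with $M$ spins per cell. We prove
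\begin{equation}
|e_{M+1}-e_M|\lesssim V^CM^{-4/3}. \label{cauchy}
\end{equation}

Single out a spin $\varepsilon$ in cell $x$, and multiply the variances of its couplings by $t$. For dense systems \eqref{gen} is exact:
\begin{equation}
\frac d{dt}\E_t\av G=\E_t\Bigl\langle G\sum\nolimits^*_{a<b}\varepsilon^a\varepsilon^b\varphi_{ab}\Bigr\rangle,\qquad
\varphi_{ab}=\rho Q_{ab}(x)+\rho^2(AQ_{ab})(x). \label{dense}
\end{equation}
Here $Q$ omits $\varepsilon$. Including $\varepsilon$ shifts $Q_{ab}(x)$ by $\rho^2\varepsilon^a\varepsilon^b$. By \eqref{pos} and Lemma~\ref{moments}, each derivative in $t$ costs a factor $O(\rho)$. At $t=0$ the $\varepsilon^a$ are independent fair signs.

First let $G(Q)$ have polynomially bounded derivatives up to second order. By exchangeability of the spins in a cell, $\E\av{Gq_{12}(x)}=\E\av{G\varepsilon^1\varepsilon^2}$. Expanding to second order in $t$ gives
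\[
\E\av{Gq_{12}(x)}=\E\Bigl\langle\rho^2\frac{\partial G}{\partial Q_{12}(x)}+G\varphi_{12}+G\,(\varphi*\varphi)_{12}\Bigr\rangle+O(V^C\rho^3).
\]
The terms of order $\rho$ cancel, leaving
\begin{equation}
\E\Bigl\langle\frac{\partial G}{\partial Q_{12}(x)}+G\,[AQ_{12}+(Q*Q)_{12}](x)\Bigr\rangle=O(V^C\rho). \label{SDM}
\end{equation}
Define $\mathcal D=\sum_x\sum_{a<b\le n}Q_{ab}(x)\,\partial/\partial Q_{ab}(x)$ and
\[
I_0=\sum_x\sum\nolimits^*_{a<b}Q_{ab}^2,\qquad
I_2=\sum_x\sum\nolimits^*_{a<b}Q_{ab}\,AQ_{ab},\qquad
I_3=\sum_x\sum\nolimits^*_{a<b<c}Q_{ab}Q_{bc}Q_{ca}.
\]
Apply \eqref{SDM} for the pair $(a,b)$ to $G=FQ_{ab}(x)$, and sum with $\sum_x\sum^*_{a<b}$. Since $\sum^*_{a<b}1=0$ and each triangle has three sides,
\begin{equation}
\E\av{\mathcal DF+F(I_2+3I_3)}=O(V^C\rho). \label{ward}
\end{equation}

Now pass from $M$ to $M+1$ in three steps.

\emph{Adding the spins.} Add one spin to each cell in turn, at fixed variances. Expand to third order in $t$ using \eqref{dense}. Only repeated pairs and triangles survive the average over $\varepsilon$. The change caused by the spin in cell $x$ is
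\[
\E\Bigl\langle\rho^2\sum_{a<b\le n}\varphi_{ab}\frac{\partial F}{\partial Q_{ab}(x)}+\frac F2\sum\nolimits^*_{a<b}\varphi_{ab}^2+F\sum\nolimits^*_{a<b<c}\varphi_{ab}\varphi_{bc}\varphi_{ca}\Bigr\rangle+O(\rho^4).
\]
The sum over $x$ is $\frac12\rho^2\E\av{FI_0}+\rho^3\E\av{\mathcal DF+FI_2+FI_3}$.

\emph{Changing the variances.} Move the variances $\delta_{xy}/M+A_{xy}M^{-4/3}$ to their values at $M+1$. This is \eqref{AC} with $\dot A=-\rho^2I-\frac43\rho^3A+O(\rho^5)$. The change is $-\frac12\rho^2\E\av{FI_0}-\frac23\rho^3\E\av{FI_2}$.

\emph{Changing the normalization.} Multiply $Q$ by $(1+1/M)^{-2/3}$. The change is $-\frac23\rho^3\E\av{\mathcal DF}$.

All intermediate models are systems, so Lemma~\ref{moments} applies to them. The same expansions show that each average appearing above varies by $O(V^C\rho^2)$ along the way. We may therefore evaluate all of them in the initial system, at a total cost $O(V^C\rho^4)$. The terms of order $\rho^2$ cancel, and
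\[
e_{M+1}-e_M=\tfrac13\rho^3\,\E\av{\mathcal DF+F(I_2+3I_3)}+O(V^C\rho^4).
\]
By \eqref{ward} this is $O(V^C\rho^4)$, which proves \eqref{cauchy}.

\begin{proof}[Proof of the theorem]
Take $A=s+\kappa\Delta$. By \eqref{cauchy}, $e_M$ converges at rate $V^CM^{-1/3}$. Lemma~\ref{moments} gives tightness and uniform integrability of all powers of $Q$. Hence the limits define a law $\Phi$ with the stated moment bounds, and \eqref{SDM} becomes \eqref{SD}. The construction involves neither $\mu$ nor $z$.

The matrix $A$ of an admissible model differs from $s+\kappa\Delta$ by $O(\rho)$. By \eqref{AC} this changes the dense average by $O(V\rho)$. Lemma~\ref{compare} now gives \eqref{main}, with some exponent $c_0$, for bounded $F$ with two bounded derivatives.

For an observable of degree $p$, cut $F$ off at $|Q|\sim VM^\epsilon$, and smooth it in each coordinate on the scale $M^{-(p+1)\epsilon}$. By the moment bounds this changes its averages by $O(V^CM^{-\epsilon})$. The new function and its first two derivatives are $O(V^CM^{(2p+1)\epsilon})$. The choice $\epsilon=c_0/(2p+2)$ gives \eqref{main}.

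Finally, if $V>M^{1/100}$ then \eqref{main} is trivial for large $C$, because $|Q|\lesssim VM^{1/3}$.
\end{proof}

The lattice entered only through the bound on $A$, so the proof holds in every dimension. For a single dense cell it shows that the SK overlap law converges at every point of the critical window, including the low temperature side left open in Ref.~\cite{DH}. It does not identify that law with the random matrix formula proposed there.

\section{Finite size and thermodynamic limit scaling}

We turn to the quantities measured in Ref.~\cite{LC}. Let $q=V^{-1}\sum_xq_{12}(x)$ and $m_r=\E\av{|q|^r}$. The susceptibility is $\chi=MVm_2$, and the Binder cumulant is $g=(3-m_4/m_2^2)/2$. The parameters $W_q$ and $h$ are fixed affine functions of $m_1^2/m_2$ and $m_3/m_2^{3/2}$. The correlation length is
\[
\xi=\frac{(\chi/\chi_1-1)^{1/2}}{2\sin(\pi/L)},
\]
where $\chi_1$ is the susceptibility at the smallest nonzero wave vector.

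\begin{corollary}\label{fss}
Fix $\kappa$, $K$ and two admissible pairs $(\mu,z)$. There is $c>0$ such that the values of $\ln\chi$, $\xi$, $g$, $W_q$ and $h$ in the two models differ by $O(M^{-c})$, uniformly for $|s|\le K$ and $L\le M^c$. As $M\to\infty$, the quantities $\rho\chi,\xi,g,W_q,h$ converge to functions of $(s,\kappa,L)$ alone.
\end{corollary}

\begin{proof}
Use \eqref{SD} at $x=0$ with $G=\sum_y\cos(\mathbf k\cdot y)Q_{12}(y)$. The derivative term equals $1$. By the Cauchy-Schwarz inequality and the moment bounds, $\Phi(G^2)$ is bounded below uniformly in $L$ and $\mathbf k$. Thus all denominators, expressed in terms of $Q$, are at least a fixed negative power of $L$. Now apply \eqref{main}, with $c$ small enough.
\end{proof}

Any critical exponent or critical ratio extracted from these limiting functions is therefore exactly the same for all distributions. If it exists for one distribution, it exists for all.

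The common limit is not Gaussian. Flipping one replica shows that overlaps of different pairs are centered and uncorrelated, so under a Gaussian law they would be independent. Equation \eqref{SD} with $G=Q_{13}(x)Q_{23}(x)$ would then force $\Phi(Q_{13}(x)^2)=0$ at every $x$, contradicting the lower bound just proved.

For the infinite lattice at fixed $M$ we need a hypothesis. We assume scaling forms of the kind fitted in Ref.~\cite{LC}, uniformly in $M$. Specifically, suppose that for a constant $B\ge1$ and all large $M$ each model has a critical point $s_c\in[-K,K]$ such that, with $\tau=s_c-s$,
\begin{equation}
\rho\chi=C_\chi\tau^{-\gamma}[1+O(\tau^{1/B})],\qquad \xi=C_\xi\tau^{-\nu}[1+O(\tau^{1/B})] \label{H1}
\end{equation}
for $0<\tau\le2K+1$ and $L\ge\tau^{-B}$. Suppose also that at $s_c$
\begin{equation}
\rho\chi=A_\chi L^{2-\eta}[1+O(L^{-1/B})],\qquad \mathcal O=\mathcal O_c+O(L^{-1/B}) \label{H2}
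\end{equation}
for $\mathcal O=g,\ \xi/L,\ W_q,\ h$. All parameters may depend on $M$ and on the model. We require only that $\gamma$, $\nu$ and the amplitudes lie in $[1/B,B]$, and that the implied constants be independent of $M$.

\begin{corollary}\label{thl}
Under \eqref{H1} and \eqref{H2}, the values of $s_c$, $\gamma$, $\nu$, $\eta$ and $\mathcal O_c$ in the two models differ by $O(M^{-c'})$ for some $c'>0$.
\end{corollary}

\begin{proof}
Mark the second model by primes, and order the two so that $D=s_c'-s_c\ge0$. Take $L=\lfloor M^c\rfloor$ and $\tau_0=L^{-1/B}$. At $s=s_c-\tau_0$, the quantity $\rho\chi$ diverges with $M$ in the first model, and hence in the second. Therefore $D\to0$.

Compare the ratios $\chi(s_c-\tau)/\chi(s_c-2\tau)$ using Corollary~\ref{fss}. For small $\tau\ge\tau_0$,
\[
\gamma\ln2=\gamma'\ln\frac{D+2\tau}{D+\tau}+O\bigl((D+\tau)^{1/B}+M^{-c}\bigr).
\]
At $\tau=\tau_0$ this forces $D=O(\tau_0)$. At $\tau=\tau_0^{1/2}$ it then gives $\gamma-\gamma'=O(M^{-c'})$. The same argument with $\xi$ handles $\nu$.

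By \eqref{AC}, $\Phi(F)$ is Lipschitz in $s$ with constant $O(L^C)$. Take $L$ to be a sufficiently small power of $M$. The shift $D$ is then negligible, so the two models agree at their respective critical points up to a negative power of $M$. Applying \eqref{H2} at sizes $L$ and $2L$ gives the claims for $\mathcal O_c$ and $\eta$.
\end{proof}

\section{Conclusion}

We have constructed the critical limit of a family of 5D ISGs with finite range and finite mean coordination, and proved that it does not depend on the interaction distribution. Table~\ref{tab} collects the results.

\begin{table}[htbp]
\caption{\label{tab}Dependence on the interaction distribution in the 5D cell models. Only the last line uses the scaling hypothesis.}
\begin{ruledtabular}
\begin{tabular}{lll}
quantity & difference between models & from\\
center $\beta_0$ of the critical window & of order one & Eq.~\eqref{s}\\
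four-replica susceptibility of a cell & of order one & Eq.~\eqref{dec}\\
limiting overlap field, and its exponents & zero & Theorem\\
$\ln\chi,\ \xi,\ g,\ W_q,\ h$ for $L\le M^c$ & $O(M^{-c})$ & Corollary~\ref{fss}\\
$\gamma,\ \nu,\ \eta$ and critical ratios at fixed $M$ & $O(M^{-c'})$ & Corollary~\ref{thl}\\
\end{tabular}
\end{ruledtabular}
\end{table}

The shape of the distribution survives in the location of the critical region and in the overlaps of four or more replicas. Those overlaps decouple from the pair overlaps, whose limit obeys the cubic field equations. In this family, therefore, no fixed gap between the bimodal and Laplacian scaling functions persists as the cells grow.

The result does not logically exclude the conclusion of Ref.~\cite{LC} for one spin per site. Together with the larger simulations of Ref.~\cite{AJ}, it favors reading the differences reported there as corrections to scaling. Exact equality of the exponents at fixed $M$ remains open.

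\end{document}
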